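\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{{\bf An elementary construction of traveling fronts and pulses in the FitzHugh-Nagumo system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract}: Chen, Choi and Fusco used $\Gamma$-convergence to obtain traveling fronts and pulses of a FitzHugh-Nagumo system near its sharp interface limit. This article gives a short, self-contained proof of both of their theorems. Once the transition layers are pinned, the inequality $(1-3q)^2\ge0$ makes the problem a contraction in a weighted supremum norm. The speed and the width then come from at most two scalar equations, which are monotone in suitable coordinates.
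\end{quote}

\section{Introduction}

Fronts and pulses are the simplest moving structures in an activator-inhibitor medium. When the transition layers are thin, the activator looks like the characteristic function of an interval, and the motion is decided by one scalar balance at each end point. Chen, Choi and Fusco \cite{CCF} established this picture for the FitzHugh-Nagumo system
\begin{equation}\label{pde}
u_t=\Delta u+\frac1d\big(f_\e(u)-\e\sigma v\big),\qquad v_t=\Delta v+u-\gamma v .
\end{equation}
Here $f_\e(\xi)=\xi(1-\xi)(\xi-\frac12+\frac{\alpha\e}{\sqrt2})$, and $\alpha,\gamma,\sigma>0$ are fixed. In Heinze's moving coordinate $c(x-ct)$ \cite{He}, a planar wave of speed $c>0$ is a bounded solution on $\R$ of
\begin{eqnarray}
dc^2(u''+u')+f_\e(u)-\e\sigma v&=&0,\label{tw1}\\
c^2(v''+v')-\gamma v+u&=&0.\label{tw2}
\end{eqnarray}
Write $L^2_e=L^2(\R,e^xdx)$ and $s=3\sqrt2\,\sigma/\gamma$. The fronts of \cite{CCF} occur in the regime

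\medskip\noindent
$(A1)\quad \alpha>s>\alpha-1>0$,

\medskip\noindent
and their limiting speed is
\begin{equation}\label{cf}
c_f=\frac{2h_*\sqrt\gamma}{\sqrt{1-h_*^2}},\qquad h_*=1-\frac{\alpha-1}{s}.
\end{equation}

\begin{thm}\label{thm_front}
Suppose that $(A1)$ holds, or merely that $s>\alpha-1>0$. For every sufficiently small $\e>0$ there is a $c_\e>0$ such that \eqref{tw1}-\eqref{tw2}, with $c=c_\e$ and $d=\e^2/c_\e^2$, has a bounded solution $(u_\e,v_\e)$ with $\|u_\e\|_{L^2_e}=1$. As $\e\to0$, we have $c_\e=c_f+O(\e)$ and $u_\e\to\chi_{(-\infty,0]}$ in $L^2_e$.
\end{thm}

The regime for pulses is

\medskip\noindent
$(A2)\quad s>\alpha>1$.

\begin{thm}\label{thm_pulse}
Suppose that $(A2)$ holds. Then the equations
\begin{equation}\label{limit}
\frac{2sr}{1+2r}\big(1-e^{-(1+r)\ell}\big)=\alpha-1,\qquad
\frac{2s(1+r)}{1+2r}\big(1-e^{-r\ell}\big)=\alpha+1
\end{equation}
have exactly one solution $(r,\ell)\in(0,\infty)^2$. Put
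\[
c_p=\sqrt{\frac{\gamma}{r(1+r)}},\qquad b=-\log(1-e^{-\ell}),\qquad a=b-\ell .
\]
For every sufficiently small $\e>0$ there is a $c_\e>0$ such that \eqref{tw1}-\eqref{tw2}, with $c=c_\e$ and $d=\e^2/c_\e^2$, has a bounded solution $(u_\e,v_\e)$ with $\|u_\e\|_{L^2_e}=1$. As $\e\to0$, we have $c_\e=c_p+O(\e)$ and $u_\e\to\chi_{[a,b]}$ in $L^2_e$.
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{CCF}. The equations \eqref{limit} are those of \cite[Lemma 7.2]{CCF}, so $c_p$, $a$ and $b$ are the same numbers as there. The proof in \cite{CCF} develops weighted $BV$ spaces, computes the $\Gamma$-limit of a nonlocal energy and classifies the minimizers of the limit. It returns to $\e>0$ by a constrained minimization, for which it draws on earlier papers. The $\Gamma$-limit is of interest in itself (see \cite{CCF2} for two dimensions), but the two theorems do not need it. We neither use nor reprove it, and we make no claim that our waves minimize the energy.

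Transition layers have long been constructed by perturbation as well. The closest results concern a three-component extension of \eqref{pde}. Using geometric singular perturbation theory and Melnikov integrals, Doelman, van Heijster and Kaper \cite{DHK} derived the analogue of \eqref{limit} as an existence condition for pulses; see also \cite{TH}, and \cite{CDHR} for fronts. The outline of our argument is classical too. Solving on each side of a layer and then matching derivatives goes back to Fife \cite{Fi}, was applied to traveling waves in \cite{IMN}, and is akin to Lin's method \cite{Lin}. Testing against the derivative of the layer is the usual solvability condition of the Lyapunov-Schmidt method \cite{HS}.

Two observations make the proof short. The first is the explicit bound \eqref{key}, which takes the place of invariant manifold theory or a spectral analysis of the linearized operator. Because of it, only operators with constant coefficients have to be inverted. The second is that \eqref{limit} becomes monotone in the variables $r\ell$ and $(1+r)\ell$, which gives existence, uniqueness and nondegeneracy together. Beyond calculus, we use only the fixed point theorems of Banach and Brouwer, the latter in dimension at most two.

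The paper is arranged as follows. Section~\ref{space} introduces the function space and proves the one linear estimate that is needed. In Section~\ref{fixed} the equations are solved away from the centers of the layers, and in Section~\ref{match} the derivatives are matched there. Up to that point fronts and pulses are treated together. Sections~\ref{fr} and \ref{pul} complete the proofs of the two theorems.

\section{Weighted continuous functions}\label{space}

Let $\omega(x)=\min\{1,e^{-x}\}$. Denote by $X$ the Banach space of continuous functions $w$ on $\R$ that have a limit at $-\infty$ and satisfy
\[
\|w\|\equiv\sup_{\R}|w|/\omega<\infty .
\]
Then $\|w_1w_2\|\le\|w_1\|\,\|w_2\|$, and $X$ embeds continuously in $L^2_e$. For $r>0$ put
\[
g_r(x)=\omega(x)e^{-r|x|},\qquad G_r=\frac{r(1+r)}{1+2r}\,g_r,\qquad K_rw=G_r*w .
\]
We have $g_r''+g_r'=r(1+r)g_r$ for $x\ne0$, and $g_r'$ jumps by $-(1+2r)$ at $0$. Hence for $w\in X$ the function $K_rw$ is $C^2$, has a bounded derivative, and satisfies
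\begin{equation}\label{green}
K_rw-\frac{(K_rw)''+(K_rw)'}{r(1+r)}=w .
\end{equation}
Since $\int G_r\,dx=\int e^xG_r\,dx=1$, the positive operator $K_r$ fixes both $1$ and $e^{-x}$, so $K_r\omega\le\omega$. It also preserves limits at $-\infty$. Thus $K_r$ acts on $X$ with norm at most $1$. It depends continuously on $r$, because $\|K_r-K_{r'}\|\le\int(1+e^x)|G_r-G_{r'}|\,dx$.

The layers will be centered at the points of
\[
Z=\{x_0,x_1\},\qquad x_0=0,\quad x_1=-\ell,\quad \ell>0 .
\]
\emph{A front is the case $\ell=\infty$.} Then $Z=\{0\}$, every term with index $1$ is omitted, $e^{-\infty}=0$, and $[-\ell,0]$ means $(-\infty,0]$.

Let $\delta=\sqrt2\,\e\le1$, define $\rho>0$ by $\delta^2\rho(1+\rho)=1$, and set
\[
P\varphi=\varphi-\delta^2(\varphi''+\varphi') .
\]
By \eqref{green}, $PK_\rho\psi=\psi$ for $\psi\in X$. We pin this solution on $Z$ by defining
\begin{equation}\label{S}
S\psi=K_\rho\psi-\sum_j\lambda_j\,g_\rho(\cdot-x_j),
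\end{equation}
where the numbers $\lambda_j$ are chosen so that $S\psi=0$ on $Z$. They are uniquely determined, as the matrix $(g_\rho(x_k-x_j))$ has diagonal entries $1$ and off-diagonal entries in $(0,1)$. So $S$ is a bounded linear operator on $X$, and $PS\psi=\psi$ on $\R\setminus Z$. Since $|g_\rho'(x+\ell)|\le(1+\rho)\omega(x)$, it depends continuously on $\ell\in(0,\infty)$.

\begin{lemma}\label{lem_pin} (pinning estimate)
For $\psi\in X$ and $x\in\R$,
\[
|S\psi(x)|\le(1+\delta)\big(1-e^{-\operatorname{dist}(x,Z)/\delta}\big)\,\omega(x)\,\|\psi\| .
\]
In particular $\|S\|\le2$.
\end{lemma}

\begin{proof}
We use the maximum principle in the following form: if $w$ is bounded and continuous on $\R$, $C^2$ with $Pw\ge0$ off $Z$, and nonnegative on $Z$, then $w\ge0$. Indeed, otherwise $w+t(e^{\rho x}+e^{-(1+\rho)x})$ would have a negative minimum off $Z$ for small $t>0$, and there $Pw<0$.

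Let $\|\psi\|=1$. The functions $\omega-g_\rho$ and $1-g_\rho(\cdot+\ell)$ are bounded and nonnegative. Off $Z$, the operator $P$ maps them to $\omega$ and $1$, both of which dominate $|\psi|$. Each of the two functions therefore dominates $|S\psi|$, which gives
\[
|S\psi(x)|\le\omega(x)\big(1-e^{-\rho|x|}\big),\qquad
|S\psi(x)|\le1-e^{-(1+\rho)|x+\ell|}.
\]
Use the first bound if $x\ge-\ell/2$. Otherwise $\omega(x)=1$, and we use the second. Since $\delta\rho<1$, in both cases $|S\psi(x)|\le\omega(x)(1-q^{1+\delta})$ with $q=e^{-\operatorname{dist}(x,Z)/\delta}$. Finally $1-q^{1+\delta}\le(1+\delta)(1-q)$ by Bernoulli's inequality.
\end{proof}

\section{Fixed point formulation}\label{fixed}

Take $d=\e^2/c^2$ and parametrize the speed by $r>0$ through
\begin{equation}\label{cr}
c^2r(1+r)=\gamma .
\end{equation}
For $u\in X$, the function $v=K_ru/\gamma$ solves \eqref{tw2} by \eqref{green}. With $f(\xi)=\xi(1-\xi)(2\xi-1)$, twice the equation \eqref{tw1} then reads
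\begin{equation}\label{E}
E(u)\equiv\delta^2(u''+u')+f(u)+\alpha\delta\,u(1-u)-\frac{\delta s}{3}K_ru=0 .
\end{equation}

The layer at $x_k$ is described by
\[
U_k=\frac1{1+e^{(x-x_k)/\delta}},\qquad q_k=e^{-|x-x_k|/\delta},\qquad
p_k=U_k(1-U_k)=\frac{q_k}{(1+q_k)^2},
\]
which satisfy
\begin{equation}\label{layer}
\delta U_k'=-p_k,\qquad \delta^2U_k''+f(U_k)=0 .
\end{equation}
Our approximate solution is $W=U_0-U_1$. The overlap of the two layers is measured by $\eta=U_1(1-U_0)=e^{-\ell/\delta}U_0(1-U_1)$. With $\chi=\chi_{[-\ell,0]}$, the definitions give
\begin{equation}\label{bounds}
\begin{gathered}
0\le W,\,p_k\le U_0\le\omega,\qquad 0\le\eta\le e^{-\ell/\delta}\omega,\\
\min\{p_0,p_1\}\le e^{-\ell/(2\delta)},\qquad |W-\chi|\le q_0+q_1 .
\end{gathered}
\end{equation}
Expanding the polynomials in $U_0$ and $U_1$, we find
\begin{equation}\label{poly}
W(1-W)=p_0+p_1-2\eta,\qquad f(W)=f(U_0)-f(U_1)-6\eta W .
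\end{equation}
It follows from \eqref{layer} and \eqref{poly} that $R\equiv E(W)/\delta$ equals
\begin{equation}\label{R}
R=(\alpha-1)p_0+(\alpha+1)p_1-\frac s3K_rW-\Big(\frac{6W}{\delta}+2\alpha\Big)\eta .
\end{equation}
Since $f'(\xi)=-1+6\xi(1-\xi)$, we have the exact expansion
\[
\delta^{-1}E(W+\delta\varphi)=-P\varphi+6W(1-W)\varphi+R+\delta Q(\varphi),
\]
where
\[
Q(\varphi)=(1-2W)(3\varphi^2+\alpha\varphi)-\delta(2\varphi^3+\alpha\varphi^2)-\frac s3K_r\varphi .
\]
Consequently $u=W+\delta S\psi$ solves \eqref{E} on $\R\setminus Z$ whenever $\psi\in X$ is a fixed point of
\begin{equation}\label{T}
T(\psi)=6W(1-W)S\psi+R+\delta Q(S\psi).
\end{equation}

The free parameter is $\mu=r$ for a front and $\mu=(r,\ell)$ for a pulse. We let it range over a compact subset $\Lambda$ of $(0,\infty)$ or $(0,\infty)^2$. All constants below, including those in $O(\delta)$ and the threshold for ``small $\delta$'', depend only on $\alpha,\gamma,\sigma$ and $\Lambda$.

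\begin{lemma}\label{lem_contr} (contraction)
There is an $M>0$ such that, for small $\delta$ and all $\mu\in\Lambda$, the map $T$ has a unique fixed point $\psi_\mu$ in the ball $\|\psi\|\le M$. The map $\mu\mapsto\psi_\mu\in X$ is continuous.
\end{lemma}

\begin{proof}
The identity $(1+q)^2-8q(1-q)=(1-3q)^2$ shows that
\begin{equation}\label{key}
\frac{6q}{(1+q)^2}\,(1-q)\le\frac34\qquad\text{for }0\le q\le1 .
\end{equation}
Given $x$, take $q=e^{-\operatorname{dist}(x,Z)/\delta}$. By \eqref{bounds} and \eqref{poly},
\[
0\le W(1-W)\le\frac{q}{(1+q)^2}+e^{-\ell/(2\delta)} .
\]
Lemma~\ref{lem_pin} supplies the factor $1-q$, so for small $\delta$
\[
\|6W(1-W)S\psi\|\le(1+\delta)\Big(\frac34+6e^{-\ell/(2\delta)}\Big)\|\psi\|\le\frac45\|\psi\| .
\]
By \eqref{bounds} and \eqref{R}, there is a constant $M$ with $\|T(0)\|=\|R\|\le M/10$. The polynomial map $Q$ is Lipschitz on $\|\varphi\|\le2M$, uniformly in $\delta$ and $\mu$. Hence for small $\delta$, $T$ has Lipschitz constant at most $9/10$ on the ball $\|\psi\|\le M$ and maps this ball into itself. Banach's theorem gives $\psi_\mu$.

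For fixed $\delta$, the operators $K_r$ and $S$ are continuous in $\mu$. So is $U_1\in X$, because $|\partial_\ell U_1|=p_1/\delta\le\omega/\delta$. Writing $T_\mu$ for $T$, we conclude that
$\|\psi_{\mu'}-\psi_\mu\|\le10\,\|T_{\mu'}(\psi_\mu)-T_\mu(\psi_\mu)\|\to0$ as $\mu'\to\mu$.
\end{proof}

\section{Matching conditions}\label{match}

Let $\psi=\psi_\mu$ and $\varphi=S\psi$. It remains to choose $\mu$ so that $\varphi'$ has no jump on $Z$. We detect the jumps with the probability densities $\zeta_k=-U_k'=p_k/\delta$. Define
\begin{equation}\label{Phid}
\Phi^\delta_k(\mu)=6\int_\R\big(\psi-6p_k\varphi+\delta(1-2U_k)\varphi\big)\zeta_k\,dx ,
\end{equation}
which is continuous in $\mu$ by Lemma~\ref{lem_contr}. The limits as $\delta\to0$ will be
\begin{equation}\label{Phi}
\begin{aligned}
\Phi_0(\mu)&=\alpha-1-2sK_r\chi(x_0)=\alpha-1-\frac{2sr}{1+2r}\big(1-e^{-(1+r)\ell}\big),\\
\Phi_1(\mu)&=\alpha+1-2sK_r\chi(x_1)=\alpha+1-\frac{2s(1+r)}{1+2r}\big(1-e^{-r\ell}\big).
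\end{aligned}
\end{equation}
Here we have used $K_r\chi(x)=\int_x^{x+\ell}G_r$. Like $\mu$, the vectors $\Phi^\delta=(\Phi_k^\delta)$ and $\Phi=(\Phi_k)$ have one component for a front and two for a pulse.

\begin{lemma}\label{lem_match} (matching)
For small $\delta$ and all $\mu\in\Lambda$,\\
(i) if $\Phi^\delta(\mu)=0$, then $u=W+\delta\varphi$ is $C^2$ and solves \eqref{E} on $\R$;\\
(ii) $\Phi^\delta(\mu)=\Phi(\mu)+O(\delta)$.
\end{lemma}

\begin{proof}
(i) Differentiating \eqref{layer} gives $\delta\zeta_k'=-(1-2U_k)\zeta_k$ and $\delta^2\zeta_k''=(1-6p_k)\zeta_k$. The formal adjoint of $P$ therefore satisfies
\[
P^*\zeta_k\equiv\zeta_k-\delta^2(\zeta_k''-\zeta_k')=\big(6p_k-\delta(1-2U_k)\big)\zeta_k .
\]
By \eqref{S}, $\varphi$ and $\varphi'$ are bounded, and $\varphi'$ jumps by $(1+2\rho)\lambda_j$ at $x_j$. Integration by parts yields
\[
\Phi_k^\delta=6\int_{\R\setminus Z}(\zeta_kP\varphi-\varphi P^*\zeta_k)\,dx
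=6\delta^2(1+2\rho)\sum_j\zeta_k(x_j)\lambda_j .
\]
The matrix $(\zeta_k(x_j))$ is invertible, since $\zeta_k$ is positive and has its strict maximum at $x_k$. So $\Phi^\delta=0$ forces every $\lambda_j$ to vanish. Then $\varphi=K_\rho\psi$ is $C^2$, and \eqref{E} extends to $Z$ by continuity.

(ii) Substituting $\psi=T(\psi)$ and \eqref{poly} into \eqref{Phid}, and using $\|\varphi\|\le2M$, we get
\[
\Phi^\delta_k=6\int_\R\big(R+6(p_{1-k}-2\eta)\varphi\big)\zeta_k\,dx+O(\delta).
\]
By \eqref{bounds}, $\eta/\delta=O(\delta)$ and
\[
\int_\R p_{1-k}\zeta_k\,dx=\frac1\delta\int_\R p_0p_1\,dx\le e^{-\ell/(2\delta)}\int_\R(\zeta_0+\zeta_1)\,dx=O(\delta).
\]
So only two terms of \eqref{R} contribute, those containing $p_k$ and $K_rW$. For the first,
\[
\int_\R p_k\zeta_k\,dx=\int_0^1U(1-U)\,dU=\frac16 .
\]
For the second, $G_r$ is bounded, $\|W-\chi\|_{L^1(\R)}\le4\delta$ by \eqref{bounds}, and $K_r\chi$ has Lipschitz constant at most $\max G_r$. Thus
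\[
|K_rW(x)-K_r\chi(x_k)|\le C(\delta+|x-x_k|).
\]
As $\zeta_k\le q_k/\delta$, we have $\int|x-x_k|\zeta_k\,dx\le2\delta$. Hence $\int\zeta_kK_rW\,dx=K_r\chi(x_k)+O(\delta)$, and (ii) follows.
\end{proof}

\begin{lemma}\label{lem_wave} (persistence)
Suppose that $\Phi(\mu_*)=0$ and $D\Phi(\mu_*)$ is invertible. Let $r_*$ and $\ell_*\in(0,\infty]$ be the corresponding values of $r$ and $\ell$. Let $c_*>0$ be given by \eqref{cr}, and put $b=-\log(1-e^{-\ell_*})$. Then for all small $\e$, \eqref{tw1}-\eqref{tw2} has a bounded solution $(c_\e,u_\e,v_\e)$ with $d=\e^2/c_\e^2$ and $\|u_\e\|_{L^2_e}=1$. Moreover $c_\e=c_*+O(\e)$ and $u_\e\to\chi_{[b-\ell_*,b]}$ in $L^2_e$.
\end{lemma}

\begin{proof}
By the inverse function theorem, $\Phi$ has a $C^1$ local inverse $\Theta$ on a closed ball $\mathcal B$ centered at $0$, with $\Theta(0)=\mu_*$. Take $\Lambda=\Theta(\mathcal B)$. The continuous map
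\[
\nu\mapsto\nu-\Phi^\delta(\Theta(\nu))=(\Phi-\Phi^\delta)(\Theta(\nu))
\]
is $O(\delta)$ on $\mathcal B$, so it sends $\mathcal B$ into itself for small $\delta$. By Brouwer's theorem it has a fixed point $\nu=O(\delta)$. Then $\mu=\Theta(\nu)=\mu_*+O(\delta)$ is a zero of $\Phi^\delta$. Lemma~\ref{lem_match} gives a solution $u\in X$, $v=K_ru/\gamma$ of \eqref{tw1}-\eqref{tw2}. By \eqref{cr} its speed is $c_\e=c_*+O(\e)$.

From \eqref{bounds} we have $|u-\chi_{[-\ell,0]}|\le q_0+q_1+2M\delta\omega$, so $u\to\chi_{[-\ell_*,0]}$ in $L^2_e$. Hence $b_\e\equiv-\log\|u\|^2_{L^2_e}\to b$. The translates $u_\e=u(\cdot-b_\e)$ and $v_\e=v(\cdot-b_\e)$ solve the same equations, and $\|u_\e\|^2_{L^2_e}=e^{b_\e}\|u\|^2_{L^2_e}=1$. By continuity of translations in $L^2_e$, $u_\e\to\chi_{[b-\ell_*,b]}$.
\end{proof}

\begin{remark}
The waves connect equilibria. Since $u,v\in X$, they are $O(e^{-x})$ at $+\infty$ and have limits $u_-$ and $u_-/\gamma$ at $-\infty$. The equation says that $Pu=u+2f_\e(u)-2\e\sigma v$, and $u=K_\rho Pu$ because $P$ annihilates no nonzero bounded function. Letting $x\to-\infty$ gives $f_\e(u_-)=\e\sigma u_-/\gamma$. For a front $u_-=1+O(\e)$. For a pulse $u_-=O(\e)$, and hence $u_-=0$, the other two roots being near $\frac12$ and $1$. Also $u,v\in H^1(\R,e^xdx)$, since $|G_r'|\le(1+r)G_r$ for every $r>0$.
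\end{remark}

\section{Traveling front}\label{fr}

\noindent{\em Proof of Theorem~\ref{thm_front}.}
For $\ell=\infty$, \eqref{Phi} reduces to
\[
\Phi(r)=\alpha-1-\frac{2sr}{1+2r}=s\Big(\frac1{1+2r}-h_*\Big).
\]
The hypothesis $s>\alpha-1>0$ means that $0<h_*<1$. So $\Phi$ vanishes at the $r_*>0$ given by $1+2r_*=1/h_*$, and $\Phi'(r_*)<0$. Since $r_*(1+r_*)=(1-h_*^2)/(4h_*^2)$, \eqref{cr} gives $c_*=c_f$. Now apply Lemma~\ref{lem_wave}, in which $b=0$. \hfill$\Box$

\section{Traveling pulse}\label{pul}

For finite $\ell$, the equation $\Phi=0$ is the system \eqref{limit}.

\begin{lemma}\label{lem_pulse}
Under $(A2)$, $\Phi$ has exactly one zero in $(0,\infty)^2$, and $D\Phi$ is invertible there.
\end{lemma}

\begin{proof}
The substitution $y=r\ell$, $z=(1+r)\ell$ is a diffeomorphism of $(0,\infty)^2$ onto $\{0<y<z\}$. Put
\[
A(y)=\frac{\alpha+1}{1-e^{-y}},\qquad B(z)=\frac{\alpha-1}{1-e^{-z}} .
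\]
Since $\alpha>1$ and $e^t>1+t$ for $t>0$,
\begin{equation}\label{mono}
A'<0,\qquad B'<0,\qquad (yA)'>0,\qquad (zB)'>0 .
\end{equation}
In the new variables
\[
\frac{\Phi_1}{1-e^{-y}}=A-\frac{2sz}{y+z},\qquad \frac{\Phi_0}{1-e^{-z}}=B-\frac{2sy}{y+z}.
\]
Combining these with the coefficients $(1,1)$ and $(y,-z)$ gives
\[
\Psi(y,z)=\big(A+B-2s,\ yA-zB\big).
\]
(The first component is a multiple of the function called $Q$ in \cite[Section 7]{CCF}.) As $\Psi$ is a smooth invertible matrix times $\Phi$, it suffices to prove the lemma for $\Psi$. Nondegeneracy follows at once from \eqref{mono}:
\[
\det D\Psi=-A'\,(zB)'-B'\,(yA)'>0 .
\]

Since $s>\alpha$, there is a $z_0>0$ with $1-e^{-z_0}=\alpha/s$; that is, $A(z_0)+B(z_0)=2s$. If $y<z\le z_0$ then $A(y)+B(z)>2s$, so every zero of $\Psi$ has $z>z_0$. For $z\ge z_0$ we have $2s-B(z)\ge A(z_0)$, while $A(0^+)=\infty$. Hence $A(y)+B(z)=2s$ has a unique solution $y=y(z)$, and it lies in $(0,z_0]$. The function $y(z)$ is continuous and decreasing, with $y(z_0)=z_0$.

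By \eqref{mono}, $yA(y)-zB(z)$ is strictly decreasing in $z$ along this curve. It equals $2sz_0/\alpha>0$ at $z=z_0$, and it tends to $-\infty$ because $zB(z)>(\alpha-1)z$. So it vanishes exactly once, at a point with $y<z_0<z$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{thm_pulse}.}
By Lemma~\ref{lem_pulse}, \eqref{limit} has a unique solution $\mu_*$, and Lemma~\ref{lem_wave} applies to it with $c_*=c_p$ and $[b-\ell_*,b]=[a,b]$. \hfill$\Box$

\end{document}
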